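# Deforming a hyperbolic rational map to a polynomial: a short proof of Przytycki's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Przytycki proved that if at most one critical value of a hyperbolic rational map lies outside the immediate basin of an attracting fixed point, then the hyperbolic component of the map contains a polynomial. We give a short proof. An isotopy respecting the nested preimages of a small disc carries the critical values in the basin into that disc. A linear interpolation of the denominator then removes the finite poles. The same isotopy gives the conjugacy to the full shift when all critical values lie in one attracting or parabolic immediate basin.*

## Introduction.

Fix $d\ge 2$. Write $H^d$ for the space of hyperbolic rational maps $f:\hat{\mathbb C}\to\hat{\mathbb C}$ of degree $d$, meaning that some iterate of $f$ strictly expands the spherical metric on the Julia set $J(f)$. Write $H(f)$ for the component of $H^d$ containing $f$. Section 1 gives a new proof of the main theorem of [P].

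**Theorem A.** *Let $f\in H^d$, and let $B$ be the immediate basin of an attracting (possibly superattracting) fixed point $p$. If at most one critical value of $f$ lies outside $B$, then $H(f)$ contains a polynomial.*

Any number of critical points, of any multiplicities, may lie over the exceptional value. The exotic cubic maps of [P, Section 2] show that two exceptional values cannot be allowed.

In Section 2 our Main Lemma also yields Corollary B and Theorem C of [P], which we state together.

**Theorem B.** *Let $f$ be a rational map of degree $d$, and let $B=f(B)$ be an immediate basin of an attracting or parabolic fixed point. If $B$ contains all critical values of $f$, then $f|_{J(f)}$ is topologically conjugate to the one-sided full shift on $d$ symbols.*

Przytycki's proof of Theorem A first makes the critical orbits in $B$ generic. It then moves the critical values one by one along gradient lines of the squared modulus of the linearizing coordinate, straightening after each move. Finally it adjusts them until the preimage of a certain disc is a disc, and deforms a Blaschke product there. As reported in [P], Makienko [Ma] found the result independently, using an invariant disc that contains the critical values when their orbits are disjoint. Goldberg and Keen [GK] proved the hyperbolic quadratic case of Theorem B. More recently Kameyama [K] constructed such a disc for generic maps with no exceptional value. He deduced that the shift locus is connected, which gives that case of Theorem A.

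We keep Przytycki's idea of moving critical values by postcomposing with diffeomorphisms, and make two changes. First, we ask only that the diffeomorphisms map each of the nested preimages of a disc around $p$ into itself. They exist simply because these domains are connected, so we need no genericity, linearization or Morse theory. Second, we reach a polynomial by an explicit formula, so we need no study of the preimage of the disc, and no Riemann maps or Blaschke products. The whole path is straightened once.

Lemma 1.1 is a parameter version of Shishikura's surgery principle [S], and the vector field in Step 3 is Moser's device [Mo]. The nested domains already occur in [P, Remark 1.6] and in [K]. A tree crossing each of their boundary curves once, a relative of the arcs in our Main Lemma, is used in [K, proof of Theorem 1].

The proof of Theorem A relies on two standard theorems.

**(H)** A rational map of degree at least $2$ is hyperbolic if and only if every critical orbit converges to an attracting cycle [Mc, Theorem 3.13].

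**(M)** A measurable Beltrami coefficient $\mu$ with $\|\mu\|_\infty<1$ is the dilatation of a unique quasiconformal homeomorphism of $\hat{\mathbb C}$ fixing $0,1,\infty$. If $\mu_j\to\mu$ almost everywhere and $\sup_j\|\mu_j\|_\infty<1$, then the corresponding homeomorphisms converge uniformly [AB], [LV, Chapters IV and V].

## Section 1. Moving critical values and poles. Proof of Theorem A.

The Möbius group is connected, so conjugation does not take us out of $H(f)$. Put $p$ at $\infty$ and the exceptional critical value at $0$. If there is no exceptional value, put any point of $J(f)$ at $0$. Thus $0\notin B$, and the set $V$ of nonzero critical values lies in $B$.

After rescaling we have $|f(z)|>\rho|z|$ for $1\le|z|<\infty$, with some $\rho>1$. We may also arrange that the unit circle misses the countably many points of the critical orbits. Set
$$D_{-1}=\{|z|>\rho\}\cup\{\infty\},\qquad D_0=\{|z|>1\}\cup\{\infty\}.$$
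For $k\ge1$ let $D_k$ be the component of $f^{-k}(D_0)$ containing $\infty$. These domains have smooth boundaries, and
$$\overline{D_k}\subset D_{k+1},\qquad f(D_{k+1})\subset D_k\quad(k\ge-1),\qquad \bigcup_k D_k=B. \tag{1}$$
The last equality holds because a path in $B$ starting at $\infty$ is mapped into $D_0$ by some iterate of $f$. Fix $N\ge0$ with $V\subset D_N$.

Call a map $g:\hat{\mathbb C}\to\hat{\mathbb C}$ *admissible* if

* **(a)** $g$ is holomorphic on $D_0$, and $g(D_0)\subset D_{-1}$;
* **(b)** $g(z)\in D_k$ whenever $f(z)\in D_k$ and $k\ge0$;
* **(c)** $g(z)=f(z)$ whenever $f(z)\notin D_N$.

An *admissible path* is a family of admissible maps $g_t=\alpha_t\circ R_t\circ\beta_t$, $0\le t\le1$. Here $R_t$ is a path of rational maps of degree $d$, and $\alpha_t,\beta_t$ are $C^1$-continuous paths of orientation preserving diffeomorphisms of $\hat{\mathbb C}$.

**Lemma 1.1.** *Let $g_t$ be an admissible path with $g_0=f$. Then there are homeomorphisms $\phi_t$ fixing $\infty$ such that $f_t=\phi_t\circ g_t\circ\phi_t^{-1}$ is a path in $H^d$ starting at $f$.*

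**Proof.** Let $A$ be the full basin of $\infty$ for $f$, and let $W=f^{-1}(\overline{D_N})$. This is a compact set with $D_0\subset W\subset A$. By (c), $g_t=f$ off $W$. So an orbit starting outside $A$ is the same for $g_t$ as for $f$, and never meets $W$. An orbit starting in $A$ is the same for both maps until it meets $W$.

By (b) and (1), $g_t(W)\subset D_{N+1}$ and $g_t(D_{k+1})\subset D_k$. Hence $N+2$ steps after meeting $W$ the $g_t$-orbit is in $D_0$, where it stays. Since $g_t$ is holomorphic on $D_0$ and off $W$, we conclude:

*Along the $g_t$-orbit of any $z$, the map $g_t$ fails to be holomorphic at most $N+2$ times, all before a time $n(z)$ independent of $t$.*

By compactness the maps $g_t$ are $K$-quasiregular for a common $K$, so all their iterates are $K^{N+2}$-quasiregular. Let $\mu_t(z)$ be the complex dilatation of $g_t^n$ at $z$, which is the same for all $n\ge n(z)$. This defines almost everywhere a $g_t$-invariant Beltrami coefficient, with $\sup_t\|\mu_t\|_\infty<1$ and $\mu_0=0$. As $t\to s$ we have $\mu_t(z)\to\mu_s(z)$, except possibly at the countably many critical points of the iterates of $g_s$.

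By (M), the normalized homeomorphisms $\phi_t$ with dilatation $\mu_t$ depend continuously on $t$, and $\phi_0=\mathrm{id}$. By invariance of $\mu_t$ the maps $f_t$ are holomorphic. They therefore form a path of rational maps of degree $d$ starting at $f$.

It remains to apply (H). By (a), $f_t$ maps the disc $\phi_t(D_0)$ into a compact subset of itself. By the Schwarz lemma this disc, and hence all of $\phi_t(A)$, is attracted to an attracting fixed point. A critical point of $g_t$ outside $A$ is a critical point of $f$ with the same orbit, so it converges to an attracting cycle of $f$ outside $A$. Near this cycle $g_t=f$ and $\mu_t=0$, so $\phi_t$ carries it to an attracting cycle of $f_t$. Thus $f_t\in H^d$. ♣

**Main Lemma.** *There is a smooth isotopy $h_t$ of $\hat{\mathbb C}$, $0\le t\le1$, with $h_0=\mathrm{id}$, such that*

1. *$h_t$ is the identity on $D_{-1}$ and outside $D_N$, and $h_t(D_k)\subset D_k$ for all $k$;*
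2. *$h_1(V)\subset D_0$.*

**Proof.** Define the *level* of $z\in B$ as the least $k\ge0$ with $z\in D_k$. Isotopies with property 1 can be composed, and they never raise the level of any point. As $V$ is finite, it suffices to find such an isotopy that lowers the level of one given point $v\in D_{k+1}\setminus D_k$, where $0\le k<N$.

Since $D_{k+1}$ is connected, we can travel in it from $v$ until we first reach $\partial D_k$, and then continue a little way into $D_k$. So there is a smooth embedded arc
$$\gamma:[0,1]\to D_{k+1}\setminus\overline{D_{k-1}}$$
from $v$ to a point of $D_k$ that meets $\partial D_k$ exactly once, transversally. (The meeting point is $v$ itself if $v\in\partial D_k$.)

Extend $\gamma'$ to a vector field near $\gamma$, and multiply by a nonnegative cutoff function equal to $1$ on $\gamma$. If the support is thin enough, it is a compact subset of $D_{k+1}\setminus\overline{D_{k-1}}$, and at each point of $\partial D_k$ the field either vanishes or points strictly into $D_k$. Its forward flow therefore maps $D_k$ into itself and preserves every other $D_j$. This flow has property 1, and at time $1$ it takes $v$ to $\gamma(1)\in D_k$. ♣

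**Proof of Theorem A.** By property 1, $h_t\circ f$ is an admissible path from $f$ to $h\circ f$, where $h=h_1$. We shall extend it to an admissible path ending at a map whose only pole is $\infty$. Lemma 1.1 then gives a rational map in $H(f)$ whose only pole is $\infty$, that is, a polynomial.

*Step 1. Removing the poles.* Write $f=P/Q$ with $P,Q$ coprime and $\deg Q<\deg P=d$. The zeros of $P$ lie in the open unit disc $\mathbb D$. Choose $c\neq0$ so small that $|P/c|>\rho$ on $\overline{D_0}$. By avoiding finitely many arguments for $c$, arrange also that the segment $[Q(a),c]$ misses $0$ for each zero $a$ of $P$. Put
$$R_t=\frac{P}{(1-t)Q+tc},\qquad 0\le t\le1 .$$
Numerator and denominator have no common zero. So $R_t$ is a path of rational maps of degree $d$ from $f$ to the polynomial $P/c$, all having the same zeros with the same multiplicities. Since $1/R_t=(1-t)/f+tc/P$, we also have $|R_t|>\rho$ on $\overline{D_0}$.

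*Step 2. Keeping the critical values in $D_0$.* The $2d-2$ critical points of $R_t$, counted with multiplicity, move continuously. Those lying over $0$ are fixed and have constant multiplicities. Hence the others also move continuously, and never lie over $0$. Since $h(0)=0$, the function
$$\delta(t)=\min\{|h(v)|: v\ne0\text{ is a critical value of }R_t\}\in(0,\infty]$$
is continuous. By property 2, $\delta(0)>1$. So there is $M\ge0$ with $e^{Mt}\delta(t)>1$ for all $t\in[0,1]$. The maps
$$S_t=e^{Mt}\,(h\circ R_t)$$
then have no critical value in $\{0<|z|\le1\}$. As $h$ is the identity on $D_{-1}$, they satisfy (a), and they map $\overline{D_0}$ into $D_{-1}$.

*Step 3. Restoring the dynamics outside $D_0$.* The set $\Sigma=\{(t,z):|S_t(z)|\le1\}$ is a compact subset of $[0,1]\times\mathbb D$. Near $\Sigma$ there is a smooth vector field $X_t$ with
$$\partial_tS_t+dS_t(X_t)=0. \tag{2}$$
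Indeed, at regular points of $S_t$ equation (2) determines $X_t$. By Step 2, any other point of $\Sigma$ is of the form $(t,a)$ with $P(a)=0$. Since $h$ is the identity near $0$, near such a point $S_t(z)=(z-a)^m u_t(z)$, where $u_t$ is holomorphic, nonvanishing and smooth in $t$. There the solution is
$$X_t=-\frac{(z-a)\,\partial_tu_t}{m\,u_t+(z-a)\,u_t'},$$
which is smooth at $a$ too.

Cut $X_t$ off, without changing it near $\Sigma$, so that it has compact support in $[0,1]\times\mathbb D$. Let $\psi_t$ be its flow, and put
$$G_t=S_t\circ\psi_t .$$
For fixed $z$, equation (2) shows that $t\mapsto G_t(z)$ is constant near any $t$ at which $|G_t(z)|\le1$. The set of such $t$ is thus both open and closed in $[0,1]$. Consequently, for each $z$,
$$\text{either } G_t(z)=G_0(z)\text{ for all }t,\quad\text{or } G_t(z)\in D_0\text{ for all }t. \tag{3}$$

Since $D_0\subset D_k$ for $k\ge0$, the alternative (3) shows that $G_t$ inherits (b) and (c) from $G_0=h\circ f$. It inherits (a) from $S_t$, because $\psi_t$ is the identity on $D_0$. So $G_t$ is an admissible path starting at $h\circ f$. It ends at
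$$G_1=e^M\,\bigl(h\circ(P/c)\circ\psi_1\bigr),$$
whose only pole is $\infty$, since $h$ and $\psi_1$ fix $\infty$. ♣

**Remark 1.2.** Hyperbolicity was used only in the last paragraph of the proof of Lemma 1.1. For any rational $f$ satisfying the hypothesis on critical values, we still obtain a path $f_t$ from $f$ to a polynomial. Each $f_t$ is quasiconformally conjugate to $f$ on a fixed neighbourhood of $\hat{\mathbb C}\setminus A$ (compare [P, Remark 1.4]).

**Remark 1.3.** An invariant disc containing the critical values need not exist for $f$ itself: [K] gives a counterexample of degree $4$. The Main Lemma provides such a disc for $h\circ f$. No preliminary perturbation is needed because $h$ is free to break relations between critical orbits.

## Section 2. Coding the Julia set. Proof of Theorem B.

We use one further known fact: if all critical values of a rational map lie in a single Fatou component, then the Julia set is totally disconnected [Mi, Theorem B.1]. The coding argument below is that of [Mi, Appendix B], applied to $h\circ f$ in place of $f$.

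**Proof of Theorem B.** Since $J(f)$ is totally disconnected, its complement is connected, and so equals $B$.

In the attracting case take $D_k$ as in Section 1. In the parabolic case take a Fatou coordinate $\Phi$ on a petal in $B$. Let $D_0$ be the smaller petal $\{\operatorname{Re}\Phi>r\}$, where $r$ is large and $\partial D_0$ misses the critical orbits. This is a Jordan domain. Put $D_{-1}=f(D_0)$, and let $D_k$ be the component of $f^{-k}(D_0)$ containing $D_0$. Then (1) and the smoothness of the boundaries hold relative to $B$. The proof of the Main Lemma takes place in compact subsets of $B$, so it applies unchanged, with $V$ the set of all critical values.

In both cases put $g=h_1\circ f$. Then $g=f$ on $J(f)$, and $g(D_{k+1})\subset D_k$. Hence $J(f)$ is exactly the set of points whose $g$-orbit stays in the closed disc $E=\hat{\mathbb C}\setminus D_0$.

This disc contains no critical value of $g$, and $g^{-1}(E)\subset E$. So $g$ has $d$ inverse branches $\tau_1,\dots,\tau_d:E\to E$, with disjoint compact images. For each sequence $(i_n)\in\{1,\dots,d\}^{\mathbb N}$, the nested intersection
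$$\bigcap_{n\ge0}\tau_{i_0}\circ\cdots\circ\tau_{i_n}(E)$$
is a nonempty compact connected subset of $J(f)$, hence a single point. Thus the itinerary with respect to the sets $\tau_i(E)$ is a continuous bijection from the compact set $J(f)$ onto $\{1,\dots,d\}^{\mathbb N}$. It is therefore a homeomorphism, and it conjugates $f$ to the shift. ♣

## References

[AB] L. Ahlfors, L. Bers, Riemann's mapping theorem for variable metrics, Ann. of Math. 72 (1960), 385–404.

[GK] L. Goldberg, L. Keen, The mapping class group of a generic quadratic rational map and automorphisms of the 2-shift, Invent. Math. 101 (1990), 335–372.

[K] A. Kameyama, The dynamics of hyperbolic rational maps with Cantor Julia sets, arXiv:1912.01801.

[LV] O. Lehto, K. I. Virtanen, Quasiconformal Mappings in the Plane, 2nd ed., Springer, 1973.

[Ma] P. Makienko, Pinching and plumbing deformations of quadratic rational maps, ICTP preprint, Trieste, 1993 (cited after [P]).

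[Mc] C. McMullen, Complex Dynamics and Renormalization, Ann. of Math. Studies 135, Princeton University Press, 1994.

[Mi] J. Milnor, On rational maps with two critical points, Experiment. Math. 9 (2000), 481–522; arXiv:math/9709226.

[Mo] J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965), 286–294.

[P] F. Przytycki, Iterations of rational functions: which hyperbolic components contain polynomials?, Fund. Math. 149 (1996), 95–118. Numbering follows arXiv:math/9404237.

[S] M. Shishikura, On the quasiconformal surgery of rational functions, Ann. Sci. École Norm. Sup. 20 (1987), 1–29.
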